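\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dvec}{{\boldsymbol{d}}}
\newcommand{\pvec}{{\boldsymbol{p}}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}

\title{The average number of spanning trees\\ for a wider range of degree sequences}
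\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine asymptotically the expected number of spanning trees in a random
graph with given degrees whenever the average degree $d$ is at least~$2$ and the
maximum degree satisfies $\dmax^3=o(d^2n)$. If the degrees have variance
$O(d^2)$ then $\dmax^2=o(dn)$ is enough. The previous formula, due to
Greenhill, Isaev, Kwan and McKay, required $\dmax^4\le (d-2)n$. We show that
their exponent remains correct for $\dmax^4=o(d^3n)$, that this range is best
possible, and we find the term which is needed beyond it. As a consequence we
obtain one formula for random $d$-regular graphs which holds for all
$3\le d\le n-1$.
\end{abstract}

\section{Introduction}\label{s:intro}

The degrees of a graph $G$ go a long way towards determining its number
$\tau(G)$ of spanning trees, and it is natural to ask for the average of
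$\tau(G)$ when the degrees are prescribed. Let $\dvec=(d_1,\ldots,d_n)$ be a
sequence of positive integers with even sum $2m$ and largest entry $\dmax$.
Write $\calG_\dvec$ for a uniformly random simple graph on $\{1,\ldots,n\}$ with
these degrees, and put $\tau_\dvec=\tau(\calG_\dvec)$. We use the parameters
\[
 d=\frac{2m}{n},\qquad
 \hat d=\biggl(\,\prod_{j=1}^n d_j\biggr)^{\!1/n},\qquad
 \mu_r=\frac1n\sum_{j=1}^n d_j^r,\qquad R=\mu_2-d^2,
\]
and the notation $(x)_r=x(x-1)\cdots(x-r+1)$.

For bounded degrees, with $d$ bounded away from~$2$, McKay~\cite{McK81} found
$\E\tau_\dvec$ up to a constant factor. Greenhill, Kwan and Wind~\cite{GKW}
identified the constant for regular graphs of fixed degree $d\ge3$. Both results
were extended by Greenhill, Isaev, Kwan and McKay~\cite{GIKM}. Define
\begin{align*}
 H_\dvec&=\frac{(d-1)^{1/2}}{(d-2)^{3/2}\,n}
   \biggl(\frac{\hat d\,(d-1)^{d-1}}{d^{d/2}(d-2)^{d/2-1}}\biggr)^{\!n},\\
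 \Phi_\dvec&=\frac{6d^2-14d+7}{4(d-1)^2}+\frac{R}{2(d-1)^3}
   +\frac{(2d^2-4d+1)R^2}{4(d-1)^4d^2}.
\end{align*}
Their theorem states that if $\dmax^4\le(d-2)n$ then
\begin{equation}\label{old}
 \E\tau_\dvec=H_\dvec\exp\biggl(\Phi_\dvec
   +O\biggl(\frac{\dmax^4}{(d-2)n}+\eta\biggr)\biggr),
\end{equation}
where
\[
 \eta=\min\biggl\{\frac{\dmax^4}{(d-2)^2n},\ \frac{\dmax^3\log n}{(d-2)n},\
 \dmax(d-2)\biggr\}.
\]
At the other end of the density scale, Greenhill, Isaev and McKay~\cite{GIM},
extending and correcting a result of McKay~\cite{McK11}, found $\E\tau_\dvec$
when both $d$ and $n-1-d$ are at least a certain constant times $n/\log n$ and
every degree is within $n^{1/2+\epsilon}$ of~$d$, for a small $\epsilon>0$.
To our knowledge these are the strongest results available. Even for regular
graphs they leave open the degrees between $n^{1/3}$ and $n/\log n$.

To state our theorem we need two more quantities:
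\begin{align*}
 K_\dvec&=\frac{2^{n-1}\,(m)_{n-1}\,\hat d^{\,n}}{(2m)_n},\\
 Q_\dvec&=\frac{\mu_2^2\mu_3}{2n}\biggl(\frac1{d^4}-\frac{(d-2)^4}{(d-1)^8}\biggr)
  -\frac{\mu_3^2}{6n}\biggl(\frac1{d^3}-\frac{(d-2)^3}{(d-1)^6}\biggr)
  -\frac{\mu_2^4}{4n}\biggl(\frac1{d^5}-\frac{(d-2)^3(d-3)}{(d-1)^9}\biggr).
\end{align*}
As noted in~\cite{GIKM}, Stirling's formula gives
\begin{equation}\label{KH}
 K_\dvec=H_\dvec\exp\biggl(O\biggl(\frac1{(d-2)n}\biggr)\biggr)
 \qquad\text{for } d>2.
\end{equation}
All constants implied by $O(\cdot)$ in our theorems and proofs are absolute.

\begin{thm}\label{main}
There is a constant $c_0>0$ with the following property. Let $\dvec$ be a
sequence of $n$ positive integers with even sum such that $d\ge2$ and
\[
 \xi:=\frac{\dmax^2}{dn}\biggl(1+\frac{R}{d^2}\biggr)\le c_0 .
\]
Then $\dvec$ is graphical and
\[
 \E\tau_\dvec=K_\dvec\exp\bigl(\Phi_\dvec+Q_\dvec+O(\xi)\bigr).
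\]
\end{thm}

We make a few comments on the scope of the theorem.
\begin{itemize}
\item Since $\mu_2\le d\,\dmax$, we have $\xi\le\dmax^3/(d^2n)$. So the theorem
gives the asymptotic value of $\E\tau_\dvec$ whenever $\dmax^3=o(d^2n)$. For
bounded $d$ this is $\dmax=o(n^{1/3})$, the range of the enumeration formula of
McKay and Wormald~\cite{MW91}, whereas \eqref{old} needs $\dmax=O(n^{1/4})$.
\item If $R=O(d^2)$ then $\dmax=o(m^{1/2})$ suffices. This covers all sequences
with $\dmax=O(d)$ and $d=o(n)$. It also covers power-law sequences with exponent
$\gamma>3$ and $\dmax=\Theta(n^{1/(\gamma-1)})$, for which \eqref{old} needs
$\gamma\ge5$.
\item Nothing is lost as $d$ approaches $2$. For instance, if the degrees are
bounded then the relative error is $O(1/n)$ for every $m\ge n$, while the error
in~\eqref{old} vanishes only if $m-n\to\infty$.
\item The hypothesis of~\eqref{old} implies that $\xi\le n^{-1/4}$. Hence
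\eqref{KH} and Corollary~\ref{first-order} below contain~\eqref{old}, and show
that the term $\eta$ can be deleted from it. We do not treat irregular sequences
with $d$ of order $n$, so the result of~\cite{GIM} is not superseded there.
\end{itemize}

Omitting $Q_\dvec$ gives a simpler statement.

\begin{cor}\label{first-order}
Under the conditions of Theorem~\ref{main},
\[
 \E\tau_\dvec=K_\dvec\exp\biggl(\Phi_\dvec
   +O\biggl(\frac{\dmax^2\,\mu_2^2}{d^5n}\biggr)\biggr)
 =K_\dvec\exp\biggl(\Phi_\dvec+O\biggl(\frac{\dmax^4}{d^3n}\biggr)\biggr).
\]
\end{cor}

\begin{proof}
We have $d(d-2)=(d-1)^2-1$ and $d^2(d-3)=(d-1)^3-(3d-1)$. So the three brackets
in $Q_\dvec$ are $O(d^{-6})$, $\Theta(d^{-5})$ and $O(d^{-7})$, respectively.
Now use $\mu_3\le\dmax\mu_2$ and $d^2\le\mu_2\le d\,\dmax$.
\end{proof}

The range $\dmax^4=o(d^3n)$ in which $Q_\dvec$ may be omitted is best possible
for every integer $d=d(n)\ge2$ with $d=o(n)$. To see this, choose $\dmax$ so
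that $\dmax^4/(d^3n)$ is bounded away from zero and $\dmax^3/(d^2n)\to0$. Fix a
small $\alpha>0$, give $\lfloor\alpha dn/\dmax\rfloor$ vertices the degree
$\dmax$, and make the other degrees as equal as possible. Then
$\mu_2\sim\alpha d\,\dmax$ and $\mu_3\sim\alpha d\,\dmax^2$. The middle term of
$Q_\dvec$ has order $\alpha^2\dmax^4/(d^3n)$ and the other two are
$O(\alpha^3\dmax^4/(d^3n))$. Hence $Q_\dvec$ stays away from zero, although
$\xi\to0$.

For regular graphs, the degrees not reached by Theorem~\ref{main} can be handled
using eigenvalues. The formula of~\cite{GKW} therefore holds at every density.

\begin{cor}\label{regular}
Let $\dvec=(d,\ldots,d)$, where $3\le d\le n-1$ and $dn$ is even. Then,
uniformly in $d$,
\[
 \E\tau_\dvec=H_\dvec\exp\biggl(\frac{6d^2-14d+7}{4(d-1)^2}+O(n^{-1/5})\biggr).
\]
\end{cor}

\begin{proof}
For $d\le n^{4/5}$ apply Corollary~\ref{first-order} and~\eqref{KH}. Suppose
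that $d>n^{4/5}$. A Taylor expansion gives
$H_\dvec e^{\Phi_\dvec}=We^{O(n/d^2)}$, where
$W=n^{-1}d^{n-1}e^{3/2-n/(2d)}$. Let $d,dx_2,\ldots,dx_n$ be the adjacency
eigenvalues of a $d$-regular graph $G$. The matrix tree theorem, and the traces
of the first three powers of the adjacency matrix, give
\[
 \tau(G)=\frac{d^{n-1}}{n}\prod_{i=2}^n(1-x_i),\qquad
 \sum_i x_i=-1,\qquad \sum_i x_i^2=\frac nd-1,\qquad \sum_i x_i^3\ge-1 .
\]
Since $1-x\le\exp(-x-x^2/2-x^3/3)$ for $x\le1$, we always have
$\tau(G)\le e^{1/3}W$.

Tikhomirov and Youssef~\cite{TY} proved that if $n^{1/2}\le r\le n/2$ then, with
probability at least $1-1/n$, all nontrivial eigenvalues of a uniformly random
$r$-regular graph are $O(\sqrt r\,)$. Thus $\max_i|x_i|=O(d^{-1/2})$ with
probability at least $1-1/n$. (If $d>n/2$, use the complement, whose nontrivial
eigenvalues are $-1-dx_i$. If the complement has degree less than $n^{1/2}$ then
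the bound is trivial.) On this event $\sum_i|x_i|^3=O(n/d^{3/2})=O(n^{-1/5})$,
and so $\tau(G)=W(1+O(n^{-1/5}))$. The remaining graphs contribute $O(W/n)$ to
the expectation.
\end{proof}

\subsection{Outline of the proof}\label{s:outline}

In~\cite{GIKM}, the probability that $\calG_\dvec$ contains a given tree is
written as a quotient of two graph counts, each of which is estimated by a
theorem of McKay~\cite{McK85}. The condition on $\dmax$ comes from that theorem.
We never estimate the number of graphs. Instead we compare the probability of
simplicity in different parts of the configuration model~\cite{Bol}.

Take $n$ disjoint \emph{cells}, where cell $j$ consists of $d_j$ \emph{points},
and let $v(p)$ be the cell which contains the point $p$. A \emph{pairing} is a
partition of the points into $m$ pairs. Any set of disjoint pairs defines a
multigraph on the cells, and we call the set \emph{simple} if this multigraph
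has no loops or parallel edges. A uniformly random simple pairing
yields~$\calG_\dvec$.

In each cell $j$ we fix a \emph{special} point $s_j$. The other $h_j=d_j-1$
points of the cell are \emph{ordinary}. The total number of ordinary points is
\[
 N=(d-1)n\ge m\ge n .
\]
For $0\le k\le n/2$, let $\calP_k$ be the set of pairings in which exactly $k$
pairs consist of two special points, and let $Z_k$ be the proportion of
$\calP_k$ which is simple. Let $X$ be the number of pairs of two special points
in a uniformly random pairing. Then $\E Z_X$ is the probability that this
pairing is simple. Put
\[
 \eps=\frac{\dmax^2}{dn}.
\]
Our first step removes the trees from the problem. It only needs $\eps$ to be
small.

\begin{thm}\label{reduction}
If $d\ge2$ and $\eps$ is at most a sufficiently small constant, then $\dvec$ is
graphical and
\[
 \E\tau_\dvec=K_\dvec\,e^{3/2+O(\eps)}\,\frac{Z_0}{\E Z_X}.
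\]
\end{thm}

The second step finds how $Z_k$ varies with $k$. Define
\[
 a=\frac1N\sum_{j=1}^n(h_j)_2,\qquad b=\frac1N\sum_{j=1}^n h_j(h_j)_2,\qquad
 g=\frac{an}{N}-1=\frac{R}{(d-1)^2}-\frac1{d-1},
\]
and, for real $x\in[0,n/2]$,
\begin{align*}
 \theta_x&=\frac{(d-2)n+2x}{N},\qquad
 \Psi(\theta)=\tfrac12a^2(b-a^2)\,\theta^4
    +\bigl(\tfrac14a^4-\tfrac16b^2\bigr)\theta^3,\\
 F(x)&=\bigl(1-3g-(d-2)g^2\bigr)\frac xn-(1-g)^2\frac{x^2}{n^2}
    -\frac{\Psi(\theta_x)-\Psi(\theta_0)}{N}.
\end{align*}

\begin{thm}\label{ratio}
Under the conditions of Theorem~\ref{main}, for $0\le k\le n/2$ we have
\[
 Z_k=Z_0\exp\bigl(F(k)+O(k\,\xi d/n)\bigr).
\]
\end{thm}

The mean of $X$ is only about $n/(2d)$, so the error that accumulates in
Theorem~\ref{ratio} is typically $O(\xi)$. This is why large degrees do no harm.

Section~\ref{s:local} gives estimates for local events conditioned on
simplicity. Theorems~\ref{reduction} and~\ref{ratio} are proved in
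Sections~\ref{s:reduction} and~\ref{s:ratio}. In Section~\ref{s:final} we
average over $X$ to obtain Theorem~\ref{main}.

Throughout, we assume that $d\ge2$ and that $\eps$ is sufficiently small. This
forces $n$ to be large, since $\eps\ge2/n$. Except in Lemma~\ref{LLL} and
Section~\ref{s:reduction}, we also assume that $\xi$ is sufficiently small. To
keep track of errors, let
\[
 \kappa=\frac{\mu_2}{d^2},\qquad \delta=\frac\eps\kappa,\qquad
 \zeta=\frac{\kappa^2d}{n},\qquad \omega=\frac{\xi d}{n}.
\]
From $1\le\kappa\le\dmax/d$ and $\xi=\kappa\eps=\kappa^2\delta\le1$ we obtain
\begin{equation}\label{sizes}
 \frac{\kappa d}{n}\le\frac{\dmax}{n}\le\delta\le\eps\le\xi,\qquad
 \zeta\le\eps,\qquad \eps^2\le\delta,\qquad
 \omega=\delta\zeta=\frac{\eps\kappa d}{n}\ge\frac{\kappa^2}{n^2}.
\end{equation}
Also $a\le\dmax$, $b\le a\dmax$ and $a=O(\kappa d)$, so that
\begin{equation}\label{sizes2}
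 a/N=O(\kappa/n),\qquad a^2/N=O(\zeta),\qquad g=O(\kappa),\qquad
 |\Psi'|+|\Psi''|=O(\eps\zeta N^2)\ \text{ on }[0,1].
\end{equation}
These bounds will often be used without comment.

\section{Conditioning on simplicity}\label{s:local}

Take a second copy of the set of points and call its elements \emph{positions}.
Let $\sigma$ be a uniformly random bijection from positions to points which
sends special positions to special points. A \emph{template} is a set $\Theta$
of disjoint pairs of positions. It has \emph{type} $(k,\ell,c)$ if it has $k$
pairs with two special positions, $\ell$ pairs with one, and $c$ pairs with
none. Let $\calS_\Theta$ be the event that $\sigma(\Theta)$ is simple, and put
$Z(\Theta)=\Pr(\calS_\Theta)$. If $\Theta$ has type $(k,n-2k,m-n+k)$ then
$\sigma(\Theta)$ is uniform on $\calP_k$, and so $Z(\Theta)=Z_k$.

An \emph{elementary event of size $t$} is a nonempty event
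\begin{equation}\label{elementary}
 A=\{\sigma(x_1)=p_1,\ \ldots,\ \sigma(x_t)=p_t\},
\end{equation}
where $x_1,\ldots,x_t$ are distinct. It is \emph{admissible} for $\Theta$ if it
prescribes both positions or neither position of each pair of $\Theta$, and the
images of the prescribed pairs form a simple set. Conditional on an elementary
event of bounded size, a further position is sent into a given cell with
probability $O(1/n+\dmax/N)=O(\dmax/m)$. Under the same conditioning,
\begin{equation}\label{join}
 \Pr(\text{two further positions are sent into two given cells})=O(\eps/m).
\end{equation}

Parts (i) and (ii) of the next lemma are an instance of the lopsided local lemma
of Erd\H os and Spencer~\cite{ES}, in the setting of random injections
introduced by Lu and Sz\'ekely~\cite{LS07}; see~\cite{KSV} for products of such
spaces. Lu and Sz\'ekely~\cite{LS09} also proved bounds in the opposite
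direction and applied them to the configuration model. We give a full proof of
the version that we need.

\begin{lemma}\label{LLL}
Let $\Theta$ be a template and let $A$ be an elementary event of size $t$.
\begin{itemize}\itemsep=0pt
\item[\emph{(i)}] $Z(\Theta)>0$ and
 $\Pr(A\mid\calS_\Theta)\le e^{O(t\eps)}\Pr(A)$.
\item[\emph{(ii)}] If $\Theta'$ is obtained by deleting $r$ pairs from $\Theta$,
 then $Z(\Theta)\le Z(\Theta')\le e^{O(r\eps)}Z(\Theta)$.
\item[\emph{(iii)}] If $\Theta$ covers no position of $A$, then
 $\Pr(A\mid\calS_\Theta)\ge(1-O(t^8\eps))\Pr(A)$.
\item[\emph{(iv)}] If $A$ is admissible for $\Theta$ and $t\le8$, then
 $\Pr(A\mid\calS_\Theta)=(1+O(\eps))\Pr(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{flaw} is an elementary event of size $2$ which makes a pair of $\Theta$
into a loop, or one of size $4$ which makes two pairs of $\Theta$ into parallel
non-loops. Thus $\calS_\Theta$ is the event that no flaw occurs. Given that
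$\sigma(z)=p$, the expected number of flaws which occur and involve the position
$z$ is $O(\eps)$, by~\eqref{join}. Multiply by $\Pr(\sigma(z)=p)$ and sum over
$p$, or over $z$. This shows that, for some constant $C_0$, the flaws involving
any one position, or any one point, have total probability at most $C_0\eps$.

With $A$ as in~\eqref{elementary}, define $\sigma^A$ from $\sigma$ as follows:
for $i=1,\ldots,t$ in turn, exchange the contents of $x_i$ and of the position
which currently holds $p_i$. At each step all fibres have the same size, so
$\sigma^A$ is uniform on $A$. Moreover, if $z\notin\{x_1,\ldots,x_t\}$ and
$\sigma^A(z)\ne\sigma(z)$, then
\begin{equation}\label{moved}
 \sigma(z)\in\{p_1,\ldots,p_t\}\quad\text{and}\quad
 \sigma^A(z)\in\{\sigma(x_1),\ldots,\sigma(x_t)\}.
\end{equation}

For a set $\calB$ of flaws, let $\overline{\calB}$ be the event that none of
them occurs. We prove by induction on $|\calB|$ that $\Pr(\overline\calB)>0$ and
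that $\Pr(A\mid\overline\calB)\le e^{8C_0t\eps}\Pr(A)$ for all elementary
events~$A$, where $t$ is the size of $A$. As $\eps$ is small, the induction
hypothesis implies that conditioning on the absence of a proper subset of
$\calB$ at most doubles the probability of any flaw. Adding flaws one at a time,
we find for every $\calB'\subseteq\calB$ that
\begin{equation}\label{chain}
 \Pr(\overline\calB)\ge\Pr(\overline{\calB'})
   \prod_{B\in\calB\setminus\calB'}\bigl(1-2\Pr(B)\bigr)
 \ge\Pr(\overline{\calB'})
   \exp\biggl(-4\sum_{B\in\calB\setminus\calB'}\Pr(B)\biggr).
\end{equation}
In particular $\Pr(\overline\calB)>0$. Now let $\calB'$ consist of the flaws in
$\calB$ which share no position and no point with $A$. By~\eqref{moved}, such a
flaw holds for $\sigma^A$ whenever it holds for $\sigma$. Hence
\[
 \Pr(\overline\calB\mid A)\le\Pr(\sigma^A\in\overline{\calB'})
 \le\Pr(\overline{\calB'})\le e^{8C_0t\eps}\Pr(\overline\calB).
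\]
This completes the induction and proves (i). Part (ii) follows
from~\eqref{chain}.

For (iii), suppose that $\sigma\in\calS_\Theta$ but $\sigma^A$ has a flaw $B$.
Then $\sigma$ and $\sigma^A$ differ on a nonempty set $J$ of the positions of
$B$. By~\eqref{moved}, for each $z\in J$ there are indices $i,j\le t$ such that
$\sigma(z)=p_j$ and $\sigma(x_i)$ is the point which $B$ prescribes for $z$.
Given $B$ and $J$, there are at most $t^8$ choices of these indices. Each choice
confines $\sigma$ to an elementary event of size at most $8$ whose probability
is $O(\Pr(B)/n_z)$ for any $z\in J$. Here $n_z=n$ if $z$ is special and $n_z=N$
otherwise, so that $\sum_z1/n_z=2$. By (i),
\[
 \Pr(\sigma^A\notin\calS_\Theta\mid\sigma\in\calS_\Theta)
 =O(t^8)\sum_z\frac1{n_z}\sum_{B\text{ involves }z}\Pr(B)=O(t^8\eps).
\]
Therefore
$\Pr(\calS_\Theta\mid A)=\Pr(\sigma^A\in\calS_\Theta)\ge(1-O(t^8\eps))Z(\Theta)$,
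which is (iii).

The upper bound in (iv) is given by (i). For the lower bound, let $\Theta'$
consist of the pairs of $\Theta$ not prescribed by $A$. If $A\cap\calS_{\Theta'}$
holds and $\calS_\Theta$ fails, then some pair of $\sigma(\Theta')$ is parallel
to a prescribed pair. By~\eqref{join}, the elementary events which extend $A$ by
one such pair have total probability $O(\eps)\Pr(A)$. Applying (i) and (iii) to
$\Theta'$ gives $\Pr(A\cap\calS_\Theta)\ge(1-O(\eps))\Pr(A)Z(\Theta')$, and
$Z(\Theta')\ge Z(\Theta)$.
\end{proof}

In one case we need the next term. We find it by moving an unused point from one
cell to another, in the manner of the degree switchings of Liebenau and
Wormald~\cite{LW}.

\begin{lemma}\label{second}
Let $\Theta$ have type $(k,\ell,c)$ and put $\theta=2c/N$. Let $x_1,\ldots,x_4$
be distinct ordinary positions not covered by $\Theta$. For a sequence
$\pvec=(p_1,\ldots,p_4)$ of distinct ordinary points, let $A_\pvec$ be the event
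that $\sigma(x_i)=p_i$ for all $i$.
\begin{itemize}\itemsep=0pt
\item[\emph{(i)}] Conditional on $A_\pvec\cap\calS_\Theta$, two given distinct
cells $u,w$ are adjacent in $\sigma(\Theta)$ with probability
$\theta h_uh_w/N+O(\delta)$.
\item[\emph{(ii)}] We have
\[
 \frac{\Pr(\calS_\Theta\mid A_\pvec)}{Z(\Theta)}
 =1+\frac{\theta^2a}{N}\sum_{i=1}^4\bigl(h_{v(p_i)}-a\bigr)+O(\delta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be a simple set of one or two disjoint pairs of points, avoiding
$\pvec$. The event $A_\pvec\cap\{Y\subseteq\sigma(\Theta)\}$ is a disjoint union
of admissible events, so Lemma~\ref{LLL}(iv) gives
\begin{equation}\label{Yprob}
 \Pr(Y\subseteq\sigma(\Theta)\mid A_\pvec\cap\calS_\Theta)
 =(1+O(\eps))\Pr(Y\subseteq\sigma(\Theta)\mid A_\pvec).
\end{equation}
If all points of $Y$ are ordinary, the probability on the right is
$(\theta^{|Y|}+O(1/N))N^{-|Y|}$. In general it is $O(n^{-i}N^{-(|Y|-i)})$,
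where $i$ pairs of $Y$ consist of two special points.

Between the cells $u$ and $w$ there are $h_uh_w+O(\dmax)$ available pairs with
no special point, $O(\dmax)$ with one special point, and a single pair with two.
At most one of them occurs when $\calS_\Theta$ holds. So the probability in (i)
is $\theta h_uh_w/N+O(\eps^2+\dmax/N+1/n)$, as required.

For (ii), let $\pvec'$ be obtained from $\pvec$ by replacing one entry $p$ by an
ordinary point $p'$ not in $\pvec$. Put $u=v(p)$ and $u'=v(p')$. We claim that
\begin{equation}\label{onestep}
 \frac{\Pr(\calS_\Theta\mid A_{\pvec'})}{\Pr(\calS_\Theta\mid A_\pvec)}
 =1+\frac{\theta^2a}{N}(h_{u'}-h_u)+O(\delta).
\end{equation}
Exchanging $p$ and $p'$ is a bijection from $A_\pvec$ to $A_{\pvec'}$. If $u=u'$
then it preserves simplicity, so assume that $u\ne u'$. The exchange destroys the
simplicity of $\sigma\in A_\pvec\cap\calS_\Theta$ in exactly two situations. In
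the first, $p'$ is paired with a point of cell $u$, which has conditional
probability $O(\dmax/N)$. In the second, $\sigma(\Theta)$ contains disjoint
pairs $\{p',q\}$ and $\{q',q''\}$ with $v(q)=v(q')\notin\{u,u'\}$ and
$v(q'')=u$. By simplicity, at most one such triple $(q,q',q'')$ occurs. The
number of available triples of ordinary points is
\[
 (h_u+O(1))\bigl(aN+O(\dmax^2)\bigr)=h_uaN+O(\dmax N).
\]
There are $O(\dmax N)$ other triples, and in at most $N$ of them both $q'$ and
$q''$ are special. By~\eqref{Yprob}, simplicity is destroyed with conditional
probability $\theta^2ah_u/N+O(\delta)$. The same holds for the inverse
bijection, with $u'$ in place of $u$. Counting in two ways the outcomes which
are simple both before and after the exchange, we get
\[
 \Pr(\calS_\Theta\mid A_\pvec)\Bigl(1-\frac{\theta^2ah_u}N+O(\delta)\Bigr)
 =\Pr(\calS_\Theta\mid A_{\pvec'})\Bigl(1-\frac{\theta^2ah_{u'}}N+O(\delta)\Bigr).
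\]
This implies~\eqref{onestep}, because $a\dmax/N=O(\eps)$ and $\eps^2\le\delta$.

Any two sequences $\pvec,\pvec'$ are linked by at most eight replacements, via a
sequence disjoint from both. So in general the left side of~\eqref{onestep}
equals $1+\theta^2aN^{-1}\sum_i(h_{v(p_i')}-h_{v(p_i)})+O(\delta)$. Now average
over $\pvec'$. The mean of $\Pr(\calS_\Theta\mid A_{\pvec'})$ is $Z(\Theta)$,
the mean of $h_{v(p_i')}$ is $a+1$, and $a/N=O(\delta)$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{reduction}}\label{s:reduction}

Let $\calA$ be the set of triples $(P,T,p)$ such that $P$ is a pairing,
$T\subseteq P$ forms a spanning tree on the cells, $p$ is a point not covered by
$T$, and $P$ is simple after deletion of the pair containing $p$. We first show
that exempting this one pair has little effect.

\begin{lemma}\label{exempt}
We have
$\displaystyle 2(m-n+1)\sum_{P\text{ \rm simple}}\tau(P)=(1+O(\eps))\,|\calA|$.
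\end{lemma}

\begin{proof}
The left side counts the triples in $\calA$ with $P$ simple. Consider any other
triple, and let $p'$ be the partner of $p$. The pair $\{p,p'\}$ is a loop or is
parallel to another pair. Choose $f=\{q,q'\}\in P$ having no point in a cell
equal or adjacent to $v(p)$ or $v(p')$. There are at least
$m-2\dmax(\dmax+1)\ge m/2$ choices. If $f\in T$, name its points so that $v(q')$
and $v(p')$ are in different components of $T-f$; otherwise name them in any
fixed way. Replace $\{p,p'\}$ and $f$ by $\{p,q\}$ and $\{p',q'\}$, and if
$f\in T$ then replace $f$ by $\{p',q'\}$ in $T$. The result is a triple in
$\calA$ whose pairing is simple.

The original triple and $f$ are determined by the new triple together with $p'$.
In the new pairing $v(p')$ is still equal or adjacent to $v(p)$, so there are at
most $\dmax(\dmax+1)$ possibilities for $p'$. Hence the ratio of non-simple to
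simple triples is $O(\dmax^2/m)=O(\eps)$.
\end{proof}

As in Joyal's proof of Cayley's formula~\cite{Joy}, we will trade a path in the
tree for a permutation of its vertices. To respect simplicity we use the
following identity. It is known in the theory of the path-cycle and
R\'edei--Berge symmetric functions: see Wiseman~\cite{Wis}, Grinberg and
Stanley~\cite{GS}, and Irving and Omar~\cite[Proposition~2]{IO}.

\begin{lemma}\label{identity}
Let $C$ be a nonempty finite set, and declare some arcs $(i,j)\in C\times C$ to
be blocked. Give a directed cycle of length $r\ge1$ the weight $1$ if none of
its arcs is blocked, $(-1)^{r-1}$ if all are blocked, and $0$ otherwise. For a
permutation $\pi$ of $C$, let $\wt(\pi)$ be the product of the weights of its
cycles. Then $\sum_\pi\wt(\pi)$ is the number of directed Hamilton paths on $C$
with no blocked arc.
\end{lemma}

\begin{proof}
The weight of a cycle is the sum of $(-1)^{|J|}$ over the proper subsets $J$ of
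its arcs which are entirely blocked. So $\sum_\pi\wt(\pi)$ is the sum, over all
sets $J$ of blocked arcs forming vertex-disjoint directed paths, of $(-1)^{|J|}$
times the number of permutations containing $J$. That number is $(|C|-|J|)!$,
which is also the number of Hamilton paths containing $J$. The lemma follows by
inclusion-exclusion.
\end{proof}

For $P\in\calP_0$, let $\varphi_P(j)$ be the cell containing the partner of
$s_j$. Let $C$ be the set of cells which lie on cycles of the map $\varphi_P$,
and let $P^\circ$ be obtained from $P$ by deleting the pairs containing $s_j$
for $j\in C$. Declare $(i,j)\in C\times C$ to be blocked if $i=j$ or if $i$ and
$j$ are adjacent in $P^\circ$. Define $\wt(P)$ to be the weight of the
permutation $\varphi_P|_C$ if $P^\circ$ is simple, and $\wt(P)=0$ otherwise.

\begin{lemma}\label{signed}
We have $\displaystyle|\calA|=\hat d^{\,n}\sum_{P\in\calP_0}\wt(P)$.
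\end{lemma}

\begin{proof}
Given $(P,T,p)\in\calA$, root $T$ at $v(p)$. Select $p$ in the root cell, and in
each other cell select the point whose pair in $T$ leads towards the root. By
symmetry, each of the $\hat d^{\,n}$ ways to select one point per cell arises
from the same number of triples. Consider the triples for which the selected
points are the special points. For these, $P\in\calP_0$, the map $\varphi_P$ has
exactly one cycle, and $p=s_j$ for some $j$ on that cycle. Conversely, for any
such $P$ and $j$, the pairs containing $s_i$ with $i\ne j$ form a spanning tree.
So $|\calA|/\hat d^{\,n}$ is the number of such $(P,j)$ for which $P$ is simple
after deleting the pair containing $s_j$.

Group the pairings in $\calP_0$ according to $P^\circ$. Only groups with
$P^\circ$ simple contribute to either side. The points not covered by $P^\circ$
are $s_j$ and one ordinary point $q_j$ in each cell $j\in C$. The group
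therefore consists of the pairings
$P^\circ\cup\{\{s_j,q_{\pi(j)}\}:j\in C\}$, one for each permutation $\pi$ of
$C$. Within the group, deleting the arc which leaves $j$ turns the objects
$(P,j)$ counted above bijectively into the Hamilton paths on $C$ with no blocked
arc. Now apply Lemma~\ref{identity}.
\end{proof}

\begin{lemma}\label{meanweight}
If $P$ is uniform on $\calP_0$ then $\E\wt(P)=(e^{3/2}+O(\eps))Z_0$.
\end{lemma}

\begin{proof}
A \emph{cycle system} of size $t$ is a set $D=\{\{s_j,q_{\pi(j)}\}:j\in U\}$,
where $U$ is a set of $t$ cells, $q_j$ is an ordinary point of cell $j$, and
$\pi$ is a permutation of $U$. Call it \emph{short} if $\pi^2$ is the identity.
Let $I_t$ be the number of permutations of a $t$-set whose square is the
identity, so that $\sum_{t\ge0}I_tx^t/t!=e^{x+x^2/2}$.

If $Y$ is a set of $y$ disjoint pairs of ordinary points not covered by $D$,
then
\[
 \Pr(D\cup Y\subseteq P)=\frac{2^y(m-n)_y}{(N)_{t+2y}}\le e^{t+2y}N^{-t-y},
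\]
since $2(m-n)\le N$ and $(N)_r\ge(N/e)^r$ for $r\le N$. Write $P=\sigma(\Theta)$,
where $\Theta$ has type $(0,n,m-n)$. The event $D\cup Y\subseteq P$ is a
disjoint union of elementary events, each of which prescribes $t+y$ pairs of
$\Theta$. Apply Lemma~\ref{LLL}(i)--(iii) to the template formed by the other
pairs. For $y\le t$ this gives
\begin{align}
 \Pr(D\subseteq P\text{ and }P\setminus D\text{ is simple})
   &=\bigl(1+O(2^t\eps)\bigr)Z_0/(N)_t,\label{D-exact}\\
 \Pr(D\cup Y\subseteq P\text{ and }P\setminus D\text{ is simple})
   &\le e^{4t}N^{-t-y}Z_0.\label{D-upper}
\end{align}

Let $\calM$ be the event that $P$ becomes simple on deleting the pairs which
form the cycles of $\varphi_P$ of length $1$ and $2$. Let $\calE$ be the event
that $\wt(P)\ne0$ and some cycle of $\varphi_P$ of length at least $2$ has all
its arcs blocked. A cycle of length $1$ has weight $1$, and a cycle of length
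$2$ has weight $\pm1$. It follows that $\wt(P)$ equals the indicator of $\calM$
unless $\calE$ holds. Hence
\begin{equation}\label{ME}
 |\E\wt(P)-\Pr(\calM)|\le2\Pr(\calE).
\end{equation}

The event $\calM$ is the disjoint union of the events in~\eqref{D-exact} over
all short cycle systems $D$, including the empty one. The number of short cycle
systems of size $t$ is $u_t(N)_tI_t/t!$, where $u_t$ is the probability that $t$
random distinct ordinary points lie in different cells, and $u_t=0$ for $t>n$.
For all $t$ we have $1-t^2\dmax/N\le u_t\le1$. Therefore
\[
 \Pr(\calM)=Z_0\sum_{t\ge0}\frac{I_t}{t!}\bigl(1+O(2^t\eps)\bigr)
 =\bigl(e^{3/2}+O(\eps)\bigr)Z_0 .
\]

Now suppose that $\calE$ holds. Let $D_1$ be the cycle system formed by the
completely blocked cycles of length at least $2$, and let $D_2$ be formed by the
remaining cycles of length at most~$2$. Denote their sizes by $t_1\ge2$ and
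$t_2\ge0$, and put $D=D_1\cup D_2$. Since $\wt(P)\ne0$, the set $P\setminus D$
is simple. Let $y$ be the number of distinct unordered pairs of cells joined by
$D_1$, so $t_1/2\le y\le t_1$. Each of these is also joined by a pair of
$P^\circ$, whose points must be ordinary. Call the set of these $y$ pairs $Y$.
There are at most $N^{t_1+t_2}I_{t_2}/t_2!$ choices for $(D_1,D_2)$, and then at
most $\dmax^{2y}\le(2\eps N)^y$ choices for $Y$. By~\eqref{D-upper},
\[
 \Pr(\calE)\le Z_0\sum_{t_1\ge2}e^{4t_1}(2\eps)^{t_1/2}
   \sum_{t_2\ge0}\frac{e^{4t_2}I_{t_2}}{t_2!}=O(\eps)Z_0 .
\]
The lemma now follows from~\eqref{ME}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Lemma~\ref{LLL}(i) gives $Z_0>0$, so $\dvec$ is graphical. By
Lemmas~\ref{exempt}, \ref{signed} and~\ref{meanweight},
\[
 \sum_{P\text{ simple}}\tau(P)
 =\frac{\hat d^{\,n}\,|\calP_0|\,Z_0}{2(m-n+1)}\,e^{3/2+O(\eps)}.
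\]
The number of simple pairings is $|\calP_0|\,\E Z_X/\Pr(X=0)$, and
$\Pr(X=0)=2^n(m)_n/(2m)_n$. Dividing gives the result.
\end{proof}

\section{Proof of Theorem~\ref{ratio}}\label{s:ratio}

We begin with the effect of adding one pair to a template. For a type
$(k,\ell,c)$, define
\[
 L_2=\frac{2c}{n^2},\qquad
 L_1=\frac1n+\frac{\ell}{n^2}+\frac{2ca}{nN},\qquad
 L_0=\frac aN+\frac{2k}{n^2}+\frac{2\ell a}{nN}+\frac{2ca^2}{N^2}.
\]
The last term of $L_0$ is $O(\zeta)$. Every other term of $L_0$, $L_1$ and $L_2$
is $O(\kappa d/n)$.

\begin{lemma}\label{addpair}
Let $\Theta$ have type $(k,\ell,c)$ and put $\theta=2c/N$. Let $f$ be a pair of
positions not covered by $\Theta$, exactly $i$ of which are special. Then
\[
 \log\frac{Z(\Theta)}{Z(\Theta\cup\{f\})}=
 \begin{cases}
  L_i+O(\omega)&\text{if }i\in\{1,2\},\\
  L_0+2\Psi'(\theta)/N^2+O(\omega)&\text{if }i=0.
 \end{cases}
\]
\end{lemma}

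\begin{proof}
The flaws of $\Theta\cup\{f\}$ which involve $f$ are admissible for $\Theta$,
and at most one of them occurs when $\calS_\Theta$ holds. So
$Z(\Theta\cup\{f\})=(1-\beta)Z(\Theta)$, where $\beta$ is the sum of
$\Pr(B\mid\calS_\Theta)$ over these flaws $B$.

For two positions $x,y$ and a cell $u$, let $\rho_{xy}(u)$ equal $0$,
$h_u/(nN)$ or $(h_u)_2/N^2$, according as two, one or none of the positions are
special. The sum $\rho_{xy}=\sum_u\rho_{xy}(u)$ is then $0$, $1/n$ or $a/N$.
Write $f=\{x,x'\}$. By Lemma~\ref{LLL}(iv), up to factors $1+O(\eps)$, loops
contribute $\rho_{xx'}$ to $\beta$, and each of the two orderings $(y,y')$ of
each pair of $\Theta$ contributes
$\sum_{u\ne w}\rho_{xy}(u)\rho_{x'y'}(w)$. Since $\rho_{xy}(u)=O(\eps/m)$ and
$\rho_{x'y'}=O(\kappa/n)$, including the terms with $u=w$ changes the total by
$O(\eps\kappa/n)=O(\omega)$. With these terms included, the contributions add up
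to exactly~$L_i$.

A factor $1+O(\eps)$ changes a term of size $O(\kappa d/n)$ by $O(\omega)$. For
$i\in\{1,2\}$ we conclude that $\beta=L_i+O(\omega)$ and $\beta^2=O(\omega)$,
which proves the lemma in these cases. For $i=0$ we conclude that
\begin{equation}\label{beta-rough}
 \beta=O(\zeta)\qquad\text{and}\qquad\beta=\theta a^2/N+O(\delta),
\end{equation}
and that every contribution is known to within $O(\omega)$, except the one from
pairs $f'\in\Theta$ with two ordinary positions.

Fix such an $f'$ and put $\Theta'=\Theta\setminus\{f'\}$. Let $B$ be a flaw
which makes both $f$ and $f'$ join the distinct cells $u$ and $w$. Then
\begin{align*}
 \Pr(B\mid\calS_\Theta)
 &=\frac1{(N)_4}\cdot\frac{\Pr(\calS_{\Theta'}\mid B)}{Z(\Theta')}
  \cdot\frac{Z(\Theta')}{Z(\Theta)}\cdot
  \Pr\bigl(u,w\text{ not adjacent in }\sigma(\Theta')\bigm|
     B\cap\calS_{\Theta'}\bigr)\\
 &=\frac1{N^4}\biggl(1+\frac{2\theta^2a(h_u+h_w-2a)+\theta a^2-\theta h_uh_w}{N}
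   +O(\delta)\biggr).
\end{align*}
Here we applied Lemma~\ref{second} and~\eqref{beta-rough} to $\Theta'$; the
resulting change of $2/N$ in $\theta$ is absorbed by the error term. For each
ordered pair $(u,w)$ there are $2c\,(h_u)_2(h_w)_2$ such flaws in all. Summing
over $(u,w)$, and again including $u=w$ at a cost of $O(\omega)$, gives
\[
 \frac{\theta a^2}{N}+\frac{4\theta^3a^2(b-a^2)+\theta^2(a^4-b^2)}{N^2}+O(\omega),
\]
since $\delta a^2/N=O(\omega)$. The first summand is the last term of $L_0$.
Finally, \eqref{beta-rough} gives $\beta^2=\theta^2a^4/N^2+O(\delta\zeta)$ and
$\beta^3=O(\eps^2\zeta)$, and both of these errors are $O(\omega)$. Therefore
\[
 -\log(1-\beta)
 =L_0+\frac{4\theta^3a^2(b-a^2)+\theta^2(\frac32a^4-b^2)}{N^2}+O(\omega).
\]
The numerator is $2\Psi'(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
Substituting $a/N=(1+g)/n$ shows that
\[
 n^2(2L_1-L_2-L_0)=(1-g)n-2k-2\ell g-2cg^2 .
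\]
Hence, if $x\in[0,n/2]$ and the $L_i$ are evaluated at
$(k,\ell,c)=(x,n-2x,m-n+x)$, then
\begin{equation}\label{Fprime}
 F'(x)=2L_1-L_2-L_0-2\Psi'(\theta_x)/N^2 .
\end{equation}
Using this, the definition of $F$ and~\eqref{sizes2}, we have on $[0,n/2]$
\begin{equation}\label{Fbounds}
 F'(x)=O(\zeta),\qquad F'(x)=-\theta_xa^2/N+O(\delta),\qquad
 F''(x)=O(\kappa^2/n^2).
\end{equation}

Let $k\ge0$ be an integer with $k+1\le n/2$, and let $\Theta$ have type
$(k,n-2k-2,m-n+k)$. It leaves two special and two ordinary positions uncovered.
Pairing each special position with an ordinary one gives a template for
$\calP_k$. Pairing like with like gives a template for $\calP_{k+1}$. A bounded
change in $(k,\ell,c)$ alters the expressions in Lemma~\ref{addpair} by
$O(\kappa^2/n^2)=O(\omega)$. So four applications of that lemma, together
with~\eqref{Fprime} and~\eqref{Fbounds}, give
\[
 \log\frac{Z_{k+1}}{Z_k}=F'(k)+O(\omega)=F(k+1)-F(k)+O(\omega).
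\]
Since $F(0)=0$, the theorem follows by summation.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:final}

It remains to average the expression in Theorem~\ref{ratio} over the
distribution of $X$. Put $\bar k=\E X$.

\begin{lemma}\label{bernoulli}
The variable $X$ is distributed as a sum of at most $n/2$ independent Bernoulli
variables. Moreover $\bar k\le n/d$ and
\[
 \bar k=\frac n{2d}+O(1),\qquad \Var X=\frac{(d-1)^2n}{2d^3}+O(1).
\]
\end{lemma}

\begin{proof}
The distribution of $X$ is unchanged if we fix the pairing and let the special
points be a uniformly random $n$-subset of all points. So $G(z)=\E z^X$ is
proportional to $[y^n](1+2y+zy^2)^m$, and $x^nG(1-x^{-2})$ is proportional to
\[
 [y^n]\bigl(1+2xy+(x^2-1)y^2\bigr)^m=[y^N]\bigl((x+y)^2-1\bigr)^m .
\]
This is a multiple of the $N$th derivative of $(x^2-1)^m$, whose zeros are all
real by Rolle's theorem. As $G(1)\ne0$, every zero of $G$ has the form
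$1-x^{-2}$ with $x\neq0$, and so is real. A probability generating polynomial
with only real zeros is a product of linear ones, and $G$ has degree at most
$n/2$. This proves the first statement.

We have $\bar k=(n)_2/(2(dn-1))$ and $\E (X)_2=(n)_4/(4(dn-1)(dn-3))$.
Therefore
\[
 \frac{\Var X}{\bar k}=1+\frac{(n-2)(n-3)}{2(dn-3)}-\frac{n(n-1)}{2(dn-1)}
 =1-\frac2d+\frac1{d^2}+O(1/n),
\]
and the stated estimates follow.
\end{proof}

\begin{lemma}\label{mgf}
If $t=O(\zeta)$ and $\lambda=O(\kappa^2/n)$ are real, then
\[
 \E\exp\bigl(t(X-\bar k)+\lambda(X-\bar k)^2/n\bigr)
 =\exp\bigl(\tfrac12t^2\Var X+O(\xi)\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{sizes} we have $\zeta\le\xi$ and $\kappa^3/n\le\xi$, so we may assume
that $|t|,|\lambda|\le\frac12$. In this range the second and third derivatives
of $t\mapsto\log(1-p+pe^t)$ are $O(p)$, uniformly for $p\in[0,1]$. By
Lemma~\ref{bernoulli},
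\[
 \log\E e^{t(X-\bar k)}=\tfrac12t^2\Var X+O(\zeta^3n/d),
\]
and $\zeta^3n/d=\kappa^2\zeta^2\le\xi^2$.

Let $\E'$ denote expectation after the distribution of $X$ is reweighted in
proportion to $e^{tX}$. We must show that
$\E'e^{\lambda(X-\bar k)^2/n}=e^{O(\xi)}$. In the new distribution $X$ is again
a sum of at most $n/2$ independent Bernoulli variables, and its mean is
$k'=\bar k+O(\zeta\bar k)=\bar k+O(\kappa^2)$. By Hoeffding's inequality,
$|X-k'|\ge r$ has probability at most $2e^{-4r^2/n}$, and integration gives
$\E'e^{(X-k')^2/n}\le2$. Since $(X-\bar k)^2\le2(X-k')^2+O(\kappa^4)$, Jensen's
inequality gives
\[
 1\le\E'e^{|\lambda|(X-\bar k)^2/n}\le2^{2|\lambda|}e^{O(\kappa^6/n^2)}
 =e^{O(\xi)} .
\]
This settles the case $\lambda\ge0$. For $\lambda<0$, use also the inequality
$1/\E'e^{V}\le\E'e^{-V}\le1$, valid for any random variable $V\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
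Since $\eps\le\xi$, Theorem~\ref{reduction} applies, and $\dvec$ is graphical.
By Theorem~\ref{ratio} and~\eqref{Fbounds}, there is a constant $C_1$ such that
$\log(Z_X/Z_0)$ lies between the two values
\[
 F(\bar k)\pm C_1\omega\bar k+\bigl(F'(\bar k)\pm C_1\omega\bigr)(X-\bar k)
   \pm C_1\kappa^2(X-\bar k)^2/n^2 ,
\]
where all three signs agree. Put $x_*=n/(2d)$, and note that
$\theta_{x_*}=(d-1)/d$ and $\theta_0=(d-2)/(d-1)$. We have $\omega\bar k\le\xi$
and $F(\bar k)=F(x_*)+O(\zeta)$. By~\eqref{Fbounds}, both numbers
$t=F'(\bar k)\pm C_1\omega$ satisfy $t=O(\zeta)$ and $t=-a^2/(dn)+O(\delta)$.
Hence $t^2=a^4/(dn)^2+O(\omega)$, and Lemmas~\ref{bernoulli} and~\ref{mgf} give
\[
 \log\frac{\E Z_X}{Z_0}=F(x_*)+\frac{(d-1)^2a^4}{4d^5n}+O(\xi).
\]
Substituting this into Theorem~\ref{reduction}, we obtain
\begin{align}
 \log\frac{\E\tau_\dvec}{K_\dvec}
 &=\biggl[\frac32-\frac{1-3g-(d-2)g^2}{2d}+\frac{(1-g)^2}{4d^2}\biggr]\notag\\
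 &\qquad+\biggl[\frac{\Psi(\theta_{x_*})-\Psi(\theta_0)}{N}
    -\frac{(d-1)^2a^4}{4d^5n}\biggr]+O(\xi).\label{last}
\end{align}
On putting $g=R/(d-1)^2-1/(d-1)$ and collecting powers of $R$, the first bracket
becomes exactly $\Phi_\dvec$.

Since $\theta_{x_*}-\theta_0=1/(d(d-1))$, the second bracket is a linear
combination of $a^2b$, $b^2$ and $a^4$ with coefficients $O(1/(d^3n))$. Also
\[
 a=\frac{\mu_2}{d-1}+O(1)=O(\kappa d),\qquad
 b=\frac{\mu_3}{d-1}+O(\kappa d)=O(\kappa d\,\dmax).
\]
So replacing $a$ by $\mu_2/(d-1)$ and $b$ by $\mu_3/(d-1)$ changes each of the
three monomials by $O(\kappa^2d^2\dmax)$, and changes the bracket by
$O(\kappa^2\dmax/(dn))=O(\xi)$. After this replacement, the coefficients of
$\mu_2^2\mu_3$, $\mu_3^2$ and $\mu_2^4$ are
\[
 \frac{\theta_{x_*}^4-\theta_0^4}{2(d-1)^4n},\qquad
 -\frac{\theta_{x_*}^3-\theta_0^3}{6(d-1)^3n},\qquad
 \frac{\theta_{x_*}^3(1-2\theta_{x_*})-\theta_0^3(1-2\theta_0)}{4(d-1)^5n}
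   -\frac1{4d^5(d-1)^2n}.
\]
Inserting the values of $\theta_{x_*}$ and $\theta_0$ gives the three
coefficients in $Q_\dvec$. Thus the right side of~\eqref{last} equals
$\Phi_\dvec+Q_\dvec+O(\xi)$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{Bol} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for
the number of labelled regular graphs, \emph{European J. Combin.} \textbf{1}
(1980), 311--316.

\bibitem{ES} P.~Erd\H os and J.~Spencer, Lopsided Lov\'asz local lemma and Latin
transversals, \emph{Discrete Appl. Math.} \textbf{30} (1991), 151--154.

\bibitem{GIKM} C.~Greenhill, M.~Isaev, M.~Kwan and B.\,D.~McKay, The average
number of spanning trees in sparse graphs with given degrees,
\emph{European J. Combin.} \textbf{63} (2017), 6--25. arXiv:1606.01586.

\bibitem{GIM} C.~Greenhill, M.~Isaev and B.\,D.~McKay, Subgraph counts for dense
random graphs with specified degrees, \emph{Combin. Probab. Comput.}
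\textbf{30} (2021), 460--497. arXiv:1801.09813.

\bibitem{GKW} C.~Greenhill, M.~Kwan and D.~Wind, On the number of spanning trees
in random regular graphs, \emph{Electron. J. Combin.} \textbf{21}(1) (2014),
\#P1.45.

\bibitem{GS} D.~Grinberg and R.\,P.~Stanley, The Redei--Berge symmetric function
of a directed graph, arXiv:2307.05569.

\bibitem{IO} J.~Irving and M.~Omar, Revisiting the R\'edei--Berge symmetric
functions via matrix algebra, arXiv:2412.10572.

\bibitem{Joy} A.~Joyal, Une th\'eorie combinatoire des s\'eries formelles,
\emph{Adv. Math.} \textbf{42} (1981), 1--82.

\bibitem{KSV} N.~Kam\v cev, B.~Sudakov and J.~Volec, Bounded colorings of
multipartite graphs and hypergraphs, arXiv:1601.02271.

\bibitem{LW} A.~Liebenau and N.~Wormald, Asymptotic enumeration of graphs by
degree sequence, and the degree sequence of a random graph,
\emph{J. Eur. Math. Soc.} \textbf{26} (2024), 1--40.

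\bibitem{LS07} L.~Lu and L.\,A.~Sz\'ekely, Using Lov\'asz Local Lemma in the
space of random injections, \emph{Electron. J. Combin.} \textbf{14} (2007),
\#R63.

\bibitem{LS09} L.~Lu and L.\,A.~Sz\'ekely, A new asymptotic enumeration
technique: the Lov\'asz Local Lemma, arXiv:0905.3983.

\bibitem{McK81} B.\,D.~McKay, Subgraphs of random graphs with specified degrees,
\emph{Congr. Numer.} \textbf{33} (1981), 213--223.

\bibitem{McK85} B.\,D.~McKay, Asymptotics for symmetric 0-1 matrices with
prescribed row sums, \emph{Ars Combin.} \textbf{19A} (1985), 15--26.

\bibitem{McK11} B.\,D.~McKay, Subgraphs of dense random graphs with specified
degrees, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 413--433.

\bibitem{MW91} B.\,D.~McKay and N.\,C.~Wormald, Asymptotic enumeration by degree
sequence of graphs with degrees $o(n^{1/2})$, \emph{Combinatorica} \textbf{11}
(1991), 369--382.

\bibitem{TY} K.~Tikhomirov and P.~Youssef, The spectral gap of dense random
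regular graphs, \emph{Ann. Probab.} \textbf{47} (2019), 362--419.
arXiv:1610.01765.

\bibitem{Wis} G.~Wiseman, Enumeration of paths and cycles and $e$-coefficients
of incomparability graphs, arXiv:0709.0430.

\end{thebibliography}

\end{document}
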